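\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Pairs of solutions of the C-H equation]
{Unique continuation at infinity for pairs of solutions of the Camassa-Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $v$ be a strong solution of the Camassa-Holm equation and let $\gamma>1$. We prove that $v$ is determined by its profile and its energy tail, known up to errors $O(e^{-\gamma x})$ as $x\uparrow\infty$ at two different times, if and only if either $v\equiv0$ or its datum does not decay exponentially at $+\infty$. The corresponding criterion is obtained for general decay rates. When it fails, no finite number of times is sufficient.
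\end{abstract}

\maketitle

\section{Introduction}

We study real solutions on the line of the Camassa-Holm equation
\begin{equation}\label{CH}
\p_tu-\p_t\p_x^2u+3u\p_xu-2\p_xu\,\p_x^2u-u\p_x^3u=0 .
\end{equation}
The equation goes back to Fuchssteiner and Fokas \cite{FF} and to Camassa and Holm \cite{CH}, who obtained it as a shallow water model and found its Lax pair and its peaked solitons $ce^{-|x-ct|}$. We use its nonlocal form
\begin{equation}\label{CH2}
\p_tu+u\p_xu+\p_xP=0,\qquad P=\tfrac12e^{-|x|}\ast\big(u^2+\tfrac12(\p_xu)^2\big).
\end{equation}
The initial value problem is locally well-posed in $H^s(\rr)$ for $s>3/2$, see \cite{LO}, \cite{R}, \cite{D}. Throughout, $T>0$, $s>3/2$, a \emph{strong solution} is a solution $u\in C([0,T]:H^s(\rr))$ of \eqref{CH2}, and $u_0=u(\cdot,0)$.

Himonas, Misio\l ek, Ponce and Zhou \cite{HMPZ} proved that a strong solution vanishes identically if it is $o(e^{-x})$ as $x\uparrow\infty$ at the times $0$ and $T$, and $\p_xu_0=O(e^{-ax})$ for some $a>1/2$. Brandolese \cite{B} obtained asymptotic profiles which explain this result, and Linares, Ponce and Sideris \cite{LPS} extended it to a class containing the peakons. Linares and Ponce \cite{LP1} showed that a nonzero solution cannot vanish on an open subset of space-time. These results rest on the positivity of $u^2+\frac12(\p_xu)^2$, and they compare $u$ with the zero solution only. For the generalized Korteweg-de Vries equations, in contrast, fast decay at two times of the \emph{difference} of two solutions forces them to coincide \cite{EKPV}. Linares and Ponce point out in \cite{LP1} and \cite[Section 5]{LP2} that no such result is known for \eqref{CH}.

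Our purpose is to determine which solutions $v$ can replace the zero solution in the theorem of \cite{HMPZ}. We measure the difference of two solutions by
\begin{equation}\label{d}
d(x,t)=|u(x,t)-v(x,t)|+\Big|\int_x^\infty\big((\p_yu)^2-(\p_yv)^2\big)(y,t)\,dy\Big| .
\end{equation}
A nondecreasing function $\Lambda:[0,\infty)\to[1,\infty)$ will be called \emph{admissible} for $v$ if $\Lambda(x+1)\le C\Lambda(x)$ and
\begin{equation}\label{adm}
\log x+\Big|\int_0^xv_0(y)\,dy\Big|=o(\Lambda(x))\qquad\text{as}\quad x\uparrow\infty .
\end{equation}
Since $v_0\in L^2$, the integral is $o(\sqrt x)$. Hence \eqref{adm} holds for every $v$ if $\Lambda(x)\ge c\sqrt x$ for some $c>0$.

\begin{theorem}\label{T1}
Let $v$ be a strong solution and let $\Lambda$ be admissible for $v$. The following statements are equivalent.

\textup{(i)} The only strong solution $u$ which satisfies
\begin{equation}\label{decay}
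d(x,0)+d(x,T)=O(e^{-x-\Lambda(x)})\qquad\text{as}\quad x\uparrow\infty
\end{equation}
is $u\equiv v$.

\textup{(ii)} Either $v\equiv0$, or there is no $\epsilon>0$ for which
\begin{equation}\label{tail}
v_0(x)+\p_xv_0(x)=O(e^{-\epsilon\Lambda(x)})\qquad\text{as}\quad x\uparrow\infty .
\end{equation}
\end{theorem}

\underline{Remarks} (a) Let $\gamma>1$ and $\Lambda(x)=1+(\gamma-1)x$. Then \eqref{tail} holds for some $\epsilon$ exactly when $v_0$ decays exponentially at $+\infty$. (Integrate in one direction, and use the uniform H\"older continuity of $\p_xv_0$ in the other.) This gives the statement in the abstract. For instance, if $v_0$ behaves like a power of $x$, then any solution with $d=O(e^{-\gamma x})$ at two times equals $v$.

(b) If $s\ge2$, the integral in \eqref{d} can be omitted, so that \eqref{decay} involves no derivatives. Indeed, an integration by parts bounds it by a multiple of $|u-v|(x,t)+\|(u-v)(t)\|_{L^2(x,\infty)}$.

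(c) If $v\equiv0$, the proof only uses that $u(x,T)-u(x,0)=o(e^{-x})$, see \eqref{zero}. It therefore covers the theorem of \cite{HMPZ}, without the hypothesis on $\p_xu_0$.

(d) The symmetry $u(x,t)\mapsto-u(-x,t)$ gives the same results at $-\infty$, with $v_0-\p_xv_0$ in place of $v_0+\p_xv_0$.

\vskip0.3cm

We shall deduce Theorem \ref{T1} from the next two results. The first contains the uniqueness part, and also treats solutions which agree on half-lines.

\begin{theorem}\label{T2}
Let $u\not\equiv v$ be strong solutions.

\textup{(a)} If \eqref{decay} holds with $\Lambda$ admissible for $v$, then \eqref{tail} holds for some $\epsilon>0$.

\textup{(b)} If $u(\cdot,t)=v(\cdot,t)$ on a half-line $[a_t,\infty)$ for $t=0$ and $t=T$, then for at least one of these two times $v(\cdot,t)$ is a constant multiple of $e^{-x}$ on all of $[a_t,\infty)$.
\end{theorem}

The second produces a competitor for every nonzero solution with an integrable tail, at any finite number of times.

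\begin{theorem}\label{T3}
Let $v\not\equiv0$ be a strong solution for which
\[
\tau(x)=\sup_{y\ge x}|(v_0+\p_xv_0)(y)|+\int_x^\infty|v_0+\p_xv_0|\,dy
\]
is finite. Let $0<t_1<\dots<t_n\le T$ and let $N$ be a positive integer. Then there are nonzero $h\in C_0^\infty(\rr)$, arbitrarily small in $H^s$, such that the strong solution $u$ with datum $v_0+h$ exists on $[0,T]$ and, for all large $x$,
\begin{equation}\label{constr}
d(x,t_i)\le Ce^{-x}\,\tau(x-1)^N,\qquad i=1,\dots,n .
\end{equation}
\end{theorem}

Thus the rate $o(e^{-x})$ of \cite{HMPZ} determines no nonzero solution with $\tau<\infty$, and $\gamma>1$ is needed in Remark (a). If $v_0=ce^{-x}$ near $+\infty$, then $u$ and $v$ agree on a half-line at the times $0,t_1,\dots,t_n$. So the exceptional case in Theorem \ref{T2}(b) does occur.

Our last result concerns the presence of the integral in \eqref{adm}.

\begin{theorem}\label{T4}
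Let $v$ be a strong solution for every $s$. Assume that $\int_0^xv_0\to+\infty$ as $x\uparrow\infty$ and that $v_0-\p_x^2v_0$ is negative somewhere. Then for every $N$ there is a strong solution $u\not\equiv v$ such that, uniformly in $[0,T]$,
\[
d(x,t)=O\Big(\exp\Big(-x-N\int_0^xv_0\Big)\Big)\qquad\text{as}\quad x\uparrow\infty .
\]
\end{theorem}

Take such a solution with $v_0=x^{p-1}$ for large $x$, where $0<p<1/2$, and let $\Lambda=1+x^p$. Then (ii) holds in Theorem \ref{T1} and (i) does not. Hence $o$ cannot be replaced by $O$ in \eqref{adm}, and for the rates $e^{-x-x^p}$, $p>0$, the equivalence is true for all $v$ precisely when $p\ge1/2$. We do not classify the solutions with property (i) for weights which violate \eqref{adm}, and we do not know whether Remark (b) extends to $s<2$.

The proofs use the Lax pair in place of positivity. Scattering theory was applied to unique continuation for the KdV equation by Zhang \cite{Z} and, on finite-gap backgrounds, by Egorova and Teschl \cite{EgT}. For \eqref{CH} the spectral data evolve by the factor $e^{t/2z}$, which is holomorphic at $z=\infty$, so the mechanism is different. We attach to the pair $u,v$ two functions $F_0(z)$, $F_T(z)$ and show that $F_T-e^{T/2z}F_0$ cannot decay faster than every power of $|z|$ on the imaginary axis unless $u\equiv v$. If \eqref{tail} fails for every $\epsilon$, it is too small for this to be true.

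The first order form of the spectral problem is the one used in \cite{E}, see also \cite{EK}. Inverse uniqueness theorems for it are proved in \cite{ET} and \cite{E} under integrability or decay assumptions which we do not have. The version needed here is obtained by adapting de Branges' proof of his ordering theorem \cite{dB}. The transformation behind Theorem \ref{T4} is the one-eigenvalue case of McKean's formulas \cite{Mc}.

\section{Proof of the results}

We start with the deduction of Theorem \ref{T1} from Theorems \ref{T2} and \ref{T3}.

\begin{proof}[Proof of Theorem \ref{T1}]
Assume (ii). If $v\not\equiv0$, then (i) follows from Theorem \ref{T2}(a). If $v\equiv0$ and $u$ satisfies \eqref{decay}, we integrate \eqref{CH2} over $(x,\infty)\times[0,T]$. For $x\ge0$ this gives
\begin{equation}\label{zero}
\int_x^\infty\big(u(y,T)-u(y,0)\big)dy=\int_0^T\big(\tfrac12u^2+P\big)(x,t)\,dt\ge e^{-x}\int_0^TP(0,t)\,dt .
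\end{equation}
The left side is $o(e^{-x})$. Hence $P(0,t)=0$ for all $t$, and $u\equiv0$.

If (ii) fails, then $v\not\equiv0$ and $\tau=O(e^{-\epsilon\Lambda/2})$, because $e^{-\epsilon\Lambda/2}$ is nonincreasing and integrable. Since $\Lambda(x)\le C\Lambda(x-1)$, Theorem \ref{T3} with $t_1=T$ and $N$ large shows that (i) fails.
\end{proof}

The remaining proofs need some facts about the Lax pair. Primes denote $x$-derivatives. We put $s_0=\min(s,2)$ and $\delta=s_0-3/2$, and we fix a primitive $X$ of $v_0$. It is Lipschitz and $o(\sqrt{x})$. For a strong solution $u$ with $u_0-v_0\in L^1(0,\infty)$ let
\[
\alpha=u+u',\qquad m=u-u''=\alpha-\alpha',\qquad Q(x)=\int_x^\infty e^{x-y}\alpha^2(y)\,dy .
\]
Then $\alpha\in L^2$ is uniformly H\"older continuous in $x$ with exponent $\delta$. The functions $u,\alpha,Q$ tend to zero as $|x|\to\infty$, uniformly in $t$. Let $\eta(x,t)$ be the flow of $u$, so that $\p_t\eta=u(\eta,t)$ and $\eta(x,0)=x$, and let $D_t$ be the derivative along it. Differentiating $\p_t^2\eta=-P'(\eta,t)$ in $x$ gives $D_tu'=u^2-\frac12u'^2-P$. Since $Q=2(P+P')-u^2$, we have
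\begin{equation}\label{alphaQ}
Q'=Q-\alpha^2,\qquad D_t\alpha=u\alpha-\tfrac12(\alpha^2+Q).
\end{equation}
With $\sigma=\diag(1,-1)$ define
\[
\cN=\begin{pmatrix}\alpha&1\\-\alpha^2&-\alpha\end{pmatrix},\qquad
U=-\frac\sigma2+z\cN,\qquad
V=\frac{\sigma}{4z}-\frac12\begin{pmatrix}u&1\\-Q&-u\end{pmatrix}.
\]
For a column $\Psi=(f,b)$ the system $\Psi'=U\Psi$ reads
\begin{equation}\label{sys}
f'=-\tfrac12f+zg,\qquad b'=\tfrac12b-z\alpha g,\qquad\text{where}\quad g=\alpha f+b .
\end{equation}
For $z\ne0$ it is equivalent to the distributional equation
\begin{equation}\label{scalar}
f''=(\tfrac14-zm)f,\qquad f\in H^1_{loc}.
\end{equation}
The determinant of two solutions is constant, and $f_1f_2'-f_1'f_2=z\det(\Psi_1,\Psi_2)$.

The two identities \eqref{alphaQ} give the vanishing of the coefficients of $z^0$ and $z^1$ in
\begin{equation}\label{zc}
D_tU+u'U-V'+[U,V]=0 .
\end{equation}
Define $\cT(x,t,z)$ by $\p_t\cT=V(\eta(x,t),t,z)\cT$ and $\cT(x,0,z)=I$. Then $\det\cT=1$, and \emph{$\cT$ is an entire function of $1/z$}, bounded uniformly in $(x,t)$ when $1/z$ is bounded. By \eqref{zc}, the matrix $Z=\p_x\cT+\cT U(x,0)-\p_x\eta\,U(\eta,t)\cT$ satisfies $\p_tZ=VZ$, so it vanishes. Thus, if $\Psi$ solves \eqref{sys} at time $0$, then $\eta(x,t)\mapsto\cT(x,t,z)\Psi(x)$ solves \eqref{sys} at time $t$.

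Finally, give $H^1(\rr)$ the inner product $(f_1,f_2)=\int f_1'\bar f_2'+\frac14f_1\bar f_2$. Evaluation at $x$ is represented by the unit vector $k_x=e^{-|\cdot-x|/2}$. At a fixed time, the formula $(\cA f_1,f_2)=\langle m,f_1\bar f_2\rangle$ defines a self-adjoint operator with $\|\cA\|\le C\|u\|_{H^1}$. It is compact, as one sees by approximating $u$ with test functions. Let $\Sigma\subset\rr\setminus\{0\}$ be the discrete set of reciprocals of its nonzero eigenvalues.

\begin{lemma}\label{L1}
\textup{(a)} The system \eqref{sys} has solutions $\psi=(f_+,b_+)$, entire in $z$, and $\phi=(f_-,b_-)$, holomorphic in $\cc\setminus\Sigma$, both real for real $z$, such that $\phi=O(e^{x/4})$ as $x\downarrow-\infty$ and
\begin{equation}\label{jost}
e^{x/2-zX(x)}\psi\to(1,0),\qquad e^{-x/2+zX(x)}\phi\to(z,1)\qquad\text{as}\quad x\uparrow\infty ,
\end{equation}
all locally uniformly in $z$. The matrix $\Theta=(\psi,\phi)$ has determinant one.

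\textup{(b)} For $\lambda\in\Sigma$ put $\nu_\lambda=\|f_+(\cdot,\lambda)\|^{-2}$ and $\varphi_\lambda=\nu_\lambda^{1/2}f_+(\cdot,\lambda)$. Then $\phi$ has a simple pole at $\lambda$ with residue $-\lambda^2\nu_\lambda\psi(\cdot,\lambda)$, and
\begin{equation}\label{green}
\frac{f_+f_-}{z}(x,z)=c(x)+\sum_{\lambda\in\Sigma}\frac{\varphi_\lambda(x)^2}{1-z/\lambda}=1+2u(x)z+O(z^2),
\end{equation}
where $c\ge0$, and $c=0$ on $\supp m$. If $m\neq0$, then $\Sigma$ is infinite.

\textup{(c)} The set $\Sigma$ does not depend on $t$, and
\begin{equation}\label{evol}
\cT(x,t,z)=\Theta(\eta(x,t),t,z)\,e^{t\sigma/4z}\,\Theta(x,0,z)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
(a) We use Levinson's method of asymptotic integration. Let $r=z+2z^2u$, $Y=(f-rb,b)$ and $\vartheta(x)=\int_0^x(\frac12-z\alpha)$. Then \eqref{sys} becomes
\[
Y'=(-\vartheta'\sigma+E)Y,\qquad
E=\begin{pmatrix}zr\alpha^2&4z^3u\alpha+zr^2\alpha^2\\-z\alpha^2&-zr\alpha^2\end{pmatrix}\in L^1(\rr).
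\]
For $y\ge x$ we have $\re(\vartheta(y)-\vartheta(x))\ge(y-x)/4-|z|^2\|\alpha\|_2^2$. Hence iteration solves the Volterra equations
\begin{align*}
Z_+(x)&=(1,0)-\int_x^\infty\diag\big(1,e^{2\vartheta(x)-2\vartheta(y)}\big)E(y)Z_+(y)\,dy,\\
Z_-(x)&=(0,1)+\int_{-\infty}^x\diag\big(e^{2\vartheta(y)-2\vartheta(x)},1\big)E(y)Z_-(y)\,dy .
\end{align*}
The solutions are entire in $z$ and bounded in $x$. As $x\uparrow\infty$ they tend to $(1,0)$ and $(0,W(z))$, locally uniformly in $z$. Here $W=\det(Z_+,Z_-)$ is entire and $W(0)=1$. Let $\Psi_\pm$ be the solutions of \eqref{sys} given by $Y=e^{\mp\vartheta}Z_\pm$. A solution which is square integrable near $\pm\infty$ has zero determinant with $\Psi_\pm$, so it is a multiple of $\Psi_\pm$. For $f\in H^1$, equation \eqref{scalar} means $f=z\cA f$. Thus $\Sigma$ is the zero set of $W$, and the nonzero eigenvalues of $\cA$ are simple.

By \eqref{CH2} and the integrability of $u_0-v_0$, the difference $\int_0^x\alpha-X(x)$ has a finite limit $l=l(t)$ at $+\infty$. We take $\psi=e^{-zl}\Psi_+$ and $\phi=e^{zl}\Psi_-/W$.

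(b) The Wronskian of $f_+$ and $f_-$ is $z$, so $(I-z\cA)^{-1}k_x$ is the function $y\mapsto f_+(\max(x,y))f_-(\min(x,y))/z$. Therefore $f_+f_-/z=((I-z\cA)^{-1}k_x,k_x)$. The spectral theorem and $(\cA k_x,k_x)=2u(x)$ give \eqref{green}, where $c(x)$ is the squared norm of the projection of $k_x$ on $\ker\cA$. The leading Laurent coefficient of $\phi$ at $\lambda$ is a multiple of $\psi(\cdot,\lambda)$, so the order of the pole and the residue can be read from \eqref{green}.

If $\cA f=0$, then $mf=0$, so $f$ vanishes on $\supp m$. Hence $k_x\perp\ker\cA$ for $x\in\supp m$. Since $m=-e^x(e^{-x}\alpha)'$ and $\alpha$ is continuous, $\supp m$ has no isolated points. The $k_x$ are linearly independent, so $\cA$ has infinite rank if $m\ne0$.

(c) The matrix $\cT$ preserves exponential decay at either end. As $x\uparrow\infty$ we have $\eta(x,t)-x\to0$, and $V$ tends to a constant matrix having $(1,0)$ as an eigenvector with eigenvalue $1/4z$. Thus $\cT\psi(x,0)=e^{t/4z}\psi(\eta,t)$ by \eqref{jost}. The factor for $\phi$ follows from $\det\cT=1$.
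\end{proof}

The next two lemmas concern a fixed time and large values of $z$. For nonreal $z$ we write $\omega=2+|z|+|\im z|^{-1}$, and we absorb constants into powers of $\omega$. Since $|1-z/\lambda|\ge|\im z|/|z|$, formula \eqref{green} gives
\begin{equation}\label{greenb}
|f_+f_-/z|\le|z|/|\im z| .
\end{equation}
From \eqref{sys} we also get the identity
\begin{equation}\label{lagr}
(\im\bar fb)'=-(\im z)\,|g|^2 .
\end{equation}

\begin{lemma}\label{L2}
For nonreal $z$ and $x\le y$,
\begin{equation}\label{poly}
|\psi(y,z)|\le\omega^C|f_+(x,z)|,\qquad|\phi(x,z)|\le\omega^C/|f_+(x,z)| .
\end{equation}
With $\beta=1/(1+\delta)<1$, every solution of \eqref{sys} satisfies, for all $x,y,z$,
\begin{equation}\label{order}
|\Psi(y)|\le\exp\big(C(1+|x-y|)(1+|z|)^\beta\big)|\Psi(x)| .
\end{equation}
\end{lemma}

\begin{proof}
Consider $\psi$ on $J=(x,\infty)$ or $\phi$ on $J=(-\infty,x)$, and write $\|g\|=\|g\|_{L^2(J)}$. By \eqref{lagr}, $\|g\|^2\le\omega|f(x)||b(x)|$. On the unit subinterval of $J$ adjacent to $x$,
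\[
f(y)=e^{(x-y)/2}f(x)+O(|z|\|g\|),\qquad b(y)=e^{(y-x)/2}b(x)+O(|z|\|g\|).
\]
Taking $L^2$ norms in $b=g-\alpha f$ there, we find $|b(x)|\le C|f(x)|+C\omega\|g\|$. It follows that $|b(x)|+\|g\|\le\omega^C|f(x)|$. For $\psi$, the first equation of \eqref{sys} gives $|f(y)|\le|f(x)|+|z|\|g\|$ for all $y\ge x$. Together with \eqref{greenb} this proves \eqref{poly}.

Let $\alpha_h$ be a mollification of $\alpha$ at scale $h\le1$, so that $|\alpha-\alpha_h|\le Ch^\delta$ and $|\alpha_h'|\le Ch^{\delta-1}$. The function $g_h=\alpha_hf+b$ satisfies
\[
g_h'=\tfrac12g_h+(\alpha_h'-\alpha_h)f-z(\alpha-\alpha_h)g .
\]
So $M=|g_h|+h^\delta|f|$ satisfies $|g|\le CM$ and $|M'|\le C(h^{-1}+|z|h^\delta)M$. The choice $h=(1+|z|)^{-\beta}$ gives \eqref{order}.
\end{proof}

\begin{lemma}\label{L3}
For $y>0$ the function $\Pi(x,y)=e^{x/2}|f_+(x,iy)|$ is nonincreasing in $x$ and tends to $1$ at $+\infty$. With $\kappa=1+2/\delta$, for every positive integer $N$ there is $c_N>0$ such that
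\begin{equation}\label{growth}
\Pi(x,y)^2\ge c_N\big(y\,|\alpha(x)|^\kappa\big)^N,\qquad x\in\rr,\ y>0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $z=iy$ and $q=f_+'/f_++\frac12$. By \eqref{sys}, \eqref{scalar} and \eqref{lagr},
\[
(\Pi^2)'=-2y^2e^x\int_x^\infty|g|^2,\qquad(\Pi^2)''-(\Pi^2)'=2|q|^2\Pi^2,\qquad iym=q-q^2-q' .
\]
The first identity and \eqref{jost} give the first assertion. Fix a real $\chi_0\in C_0^\infty(0,1)$ with $\int\chi_0^2=1$. For $0<h\le1$ put $\chi=\chi_0((\cdot-x)/h)$ and
\[
\alpha_h(x)=h^{-1}\int\alpha\chi^2,\qquad m_h(x)=\alpha_h(x)-\alpha_h'(x)=h^{-1}\langle m,\chi^2\rangle .
\]
Let $R=\Pi(x,y)^2/\Pi(x+h,y)^2\ge1$. Testing the second identity against $\chi^2$ gives $\|\chi q\|_2^2\le CR/h$. Testing the third one gives
\[
yh|m_h(x)|\le Ch^{-1/2}\|\chi q\|_2+\|\chi q\|_2^2\le CR/h .
\]
Hence
\begin{equation}\label{step}
\Pi(x,y)^2\ge c\,yh^2|m_h(x)|\,\Pi(x+h,y)^2\qquad\text{for all }x .
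\end{equation}

Now fix $x$ with $a=|\alpha(x)|>0$ and take $h^\delta=\epsilon a$, with $\epsilon$ small depending on $N$. Then $|\alpha_h(x)|\ge a/2$, while
\[
\alpha_h(x)=\int_x^\infty e^{x-\xi}m_h(\xi)\,d\xi,\qquad|m_h|\le Ch^{\delta-1}.
\]
So the set of $\xi\ge x$ with $|m_h(\xi)|\ge a/4$ has measure at least $cah^{1-\delta}=ch/\epsilon\ge2Nh$. It contains $N$ points at mutual distances at least $h$. Applying \eqref{step} at these points, and using the monotonicity of $\Pi$, we obtain \eqref{growth}.
\end{proof}

From now on superscripts $u,v$ indicate the solution to which an object belongs. We write $S(F)=\left(\begin{smallmatrix}1&F\\0&1\end{smallmatrix}\right)$, so that $e^{t\sigma/4z}S(F)e^{-t\sigma/4z}=S(e^{t/2z}F)$.

\begin{proof}[Proof of Theorem \ref{T2}]
In case (b), condition \eqref{decay} holds with $\Lambda=1+x$. So we may assume \eqref{decay} in both cases. Let $\Omega=\cc\setminus(\Sigma^u\cup\Sigma^v)$.

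\smallskip
\emph{Step 1: the functions $F_0$ and $F_T$.} Fix $t\in\{0,T\}$ and let $B(x)=\int_x^\infty(\cN^u-\cN^v)$. Since $\alpha=u+u'$ and $\alpha^2=u^2+u'^2+(u^2)'$, \eqref{decay} shows that the improper integral converges and that
\begin{equation}\label{B}
|B(x)|\le Ce^{-x-\Lambda(x)},\qquad x\ge0 .
\end{equation}
For solutions $\Psi^u,\Psi^v$ of the two systems, direct differentiation gives
\[
\p_x\det\big((I+zB)\Psi^u,\Psi^v\big)=z\det\big((BU^u-U^vB)\Psi^u,\Psi^v\big).
\]
Consequently, whenever the integral below is finite and its integrand tends to zero, $\det(\Psi^u,\Psi^v)$ has a limit at $+\infty$ and
\begin{equation}\label{wr}
\begin{split}
\Big|\det(\Psi^u,\Psi^v)(x)&-\lim_{+\infty}\det(\Psi^u,\Psi^v)\Big|\\
&\le C(1+|z|)^2\Big(|B||\Psi^u||\Psi^v|(x)+\int_x^\infty|B||\Psi^u||\Psi^v|\Big).
\end{split}
\end{equation}
By \eqref{adm} and \eqref{jost}, $\psi=O(e^{-x/2+\Lambda/16})$ and $\phi=O(e^{x/2+\Lambda/16})$ at $+\infty$, locally uniformly in $\Omega$. Also $\int_x^\infty e^{-7\Lambda/8}=O(e^{-3\Lambda(x)/4})$. Hence
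\[
F_t(z)=\lim_{x\uparrow\infty}\det(\phi^u,\phi^v)(x,t,z)
\]
exists and is holomorphic in $\Omega$. The entries of $(\Theta^v)^{-1}\Theta^u$ are four determinants of the kind in \eqref{wr}, and so, entry by entry,
\[
(\Theta^v)^{-1}\Theta^u=S(F_t)+e^{-3\Lambda/4}\begin{pmatrix}O(e^{-x})&O(1)\\O(e^{-2x})&O(e^{-x})\end{pmatrix}.
\]
The error keeps this form when multiplied on the right by $S(-F_t)$. Conjugating it by $\Theta^v$, we conclude that, locally uniformly in $\Omega$,
\begin{equation}\label{compare}
\Theta^u=\big(I+O(e^{-x-\Lambda/2})\big)\,\Theta^v\,S(F_t),\qquad t=0,T .
\end{equation}

\smallskip
\emph{Step 2: $F_0\not\equiv0$.} We work at $t=0$ and suppose that $F_0\equiv0$. By \eqref{compare}, $\phi^u-\phi^v=O(e^{-x/2-\Lambda/3})$ on a small circle around any $\lambda\in\Sigma^u\cup\Sigma^v$. Taking residues,
\[
\nu_\lambda^u\psi^u(x,\lambda)-\nu_\lambda^v\psi^v(x,\lambda)=O(e^{-x/2-\Lambda/3}),
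\]
where $\nu_\lambda=0$ if $\lambda$ is not in the corresponding set $\Sigma$. In view of \eqref{jost} and \eqref{adm}, this means that $\Sigma^u=\Sigma^v$ and $\nu^u_\lambda=\nu^v_\lambda$.

Next we estimate $\rho=f_+^u/f_+^v$ for nonreal $z$. We have $\rho\to1$ at $+\infty$ and
\[
\rho'/\rho=z(\alpha^u-\alpha^v)-z\det(\psi^u,\psi^v)/(f_+^uf_+^v).
\]
By \eqref{wr}, \eqref{B} and \eqref{poly}, the last term is bounded by $\omega^Ce^{-x}$ for $x\ge0$. Integrating, and using \eqref{B} for the first term, we get $|\log|\rho(x,z)||\le\omega^Ce^{-x}$. This is at most $1$ at the point $C\log\omega$. Passing from that point to any fixed $x\in\rr$ by \eqref{order} and \eqref{poly}, we obtain
\begin{equation}\label{rho}
\big|\log|\rho(x,z)|\big|\le C_x(1+|z|)^\beta\log\omega .
\end{equation}

Fix $x\in\supp m^u\cup\supp m^v$ and set
\[
p_1(z)=\frac{f_+^uf_-^v}{z},\qquad p_2(z)=\frac{f_-^uf_+^v}{z},\qquad
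\Gamma(z)=\sum_\lambda\frac{\varphi^u_\lambda(x)\varphi^v_\lambda(x)}{1-z/\lambda}.
\]
By \eqref{green}, $\sum\varphi_\lambda(x)^2\le1$ for both solutions. Thus the series converges, $|\Gamma|\le|z|/|\im z|$, and $\Gamma(iy)\to0$ as $|y|\to\infty$. Also $|p_1p_2|\le|z|^2/|\im z|^2$ by \eqref{greenb}, and $p_1p_2(iy)\to c^u(x)c^v(x)=0$.

By Lemma \ref{L1}(b) the three functions have the same residues, so the $p_j-\Gamma$ are entire. Both take the value $c_0=1-\Gamma(0)\in[0,2]$ at the origin. By \eqref{greenb} and \eqref{rho}, $\log^+|p_j-\Gamma|\le C(1+|z|)^\beta\log\omega$. Averaging this subharmonic function over unit discs shows that $p_j-\Gamma$ has order at most $\beta<1$. The entire functions $\tilde p_j=(p_j-\Gamma-c_0)/z$ satisfy
\[
\min(|\tilde p_1(z)|,|\tilde p_2(z)|)\le4/|\im z| .
\]
We now use a lemma of de Branges (\cite[Lemma 8]{dB}, see also \cite{Ro}): \emph{if two entire functions have minimal exponential type and the minimum of their moduli is at most $C/|\im z|$ for all nonreal $z$, then one of them vanishes identically.}

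Say $\tilde p_1\equiv0$, the other case being symmetric. If $c_0\ne0$, then $p_1(iy)\to c_0$ forces $p_2(iy)\to0$. Then $p_2-\Gamma$ tends to zero along the imaginary axis, and it vanishes identically by the Phragm\'en-Lindel\"of principle. This contradicts its value at $0$. So $c_0=0$, that is, $\sum\varphi^u_\lambda(x)\varphi^v_\lambda(x)=1$. It follows that $\sum(\varphi^u_\lambda(x)-\varphi^v_\lambda(x))^2\le0$, and the coefficient of $z$ in \eqref{green} gives $u_0(x)=v_0(x)$.

Thus $w=u_0-v_0$ vanishes on $\supp m^u\cup\supp m^v$. It satisfies $w''=w$ outside this set and tends to zero at infinity. By the maximum principle $w\equiv0$. Hence $u\equiv v$, contrary to our assumption.

\smallskip
\emph{Step 3: a lower bound.} We claim that for some $N_0$ and all large $y$
\begin{equation}\label{lower}
|F_0(iy)|+|F_T(iy)|\ge y^{-N_0}.
\end{equation}
Let $G=F_T-e^{T/2z}F_0$. Since $F_0\not\equiv0$ and $F_T$ are holomorphic at $0$, we have $G\not\equiv0$. The matrix $K(x,z)=\cT^u(x,T,z)\cT^v(x,T,z)^{-1}$ is entire in $1/z$. Write $\eta^u,\eta^v$ for the two flows at $(x,T)$, and $\ell(x)=\eta^u-\eta^v$. Then $\eta^u-x$, $\eta^v-x$ and $\ell$ tend to zero at $+\infty$. From \eqref{evol}, \eqref{compare} and the boundedness of the matrices $\cT$ we get, for some $c>0$,
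\[
K=\Theta^v(\eta^u,T)\,S(G)\,\Theta^v(\eta^v,T)^{-1}+O(e^{-x-c\Lambda(x)}),
\]
locally uniformly in $\Omega\setminus\{0\}$. Now $\Theta^v(\eta^u,T)\Theta^v(\eta^v,T)^{-1}=I+\int_{\eta^v}^{\eta^u}U^v+O(\ell^2)$, and $U_{12}=z$. The term containing $G$ contributes $Gf_+^v(\eta^u,T)f_+^v(\eta^v,T)$ to the upper right entry. By \eqref{jost} and \eqref{adm},
\begin{equation}\label{K12}
K_{12}(x,z)=z\ell+O(\ell^2)+e^{-x+2zX(x)}\big(G(z)+o(1)\big).
\end{equation}
The Laurent series of $K_{12}$ has no positive powers. Computing the coefficient of $z$ on a small circle, we find $\ell+O(\ell^2)=O(e^{-3x/4})$. Hence $\ell^2=O(e^{-3x/2})$, and the term $O(\ell^2)$ in \eqref{K12} can be included in the last one. Therefore the functions $H_x(z)=e^x(K_{12}(x,z)/z-\ell(x))$, which are entire in $1/z$, satisfy
\[
e^{-2zX(x)}H_x(z)\to G(z)/z\qquad\text{locally uniformly in }\Omega\setminus\{0\}.
\]
Choose small $0<r_1<r_2$ with $G(\pm r_2)\ne0$. The maximum principle in the variable $1/z$ gives $\max_{|z|=r_2}|H_x|\le\max_{|z|=r_1}|H_x|$. Thus $e^{2r_2|X(x)|}\le Ce^{2r_1|X(x)|}$ for large $x$, and $X$ is bounded near $+\infty$. Take $x_j\uparrow\infty$ with $X(x_j)\to X_\infty\in\rr$. Then $H_{x_j}$ converges uniformly on $|z|=r_1$, hence on $r_1\le|z|\le\infty$. So $e^{2zX_\infty}G(z)/z$ extends holomorphically to a neighborhood of $z=\infty$, where it can vanish only to finite order. Both $e^{2zX_\infty}$ and $e^{T/2z}$ have modulus one on the imaginary axis, and \eqref{lower} follows.

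\smallskip
\emph{Step 4: an upper bound.} Let $z=iy$ with $y\ge2$, and let $\Pi_t$ be the function of Lemma \ref{L3} for $v(\cdot,t)$. By \eqref{poly}, and since the corresponding function for $u$ is at least $1$,
\[
|\phi^u||\phi^v|(\xi,t,iy)\le y^Ce^{\xi}/\Pi_t(\xi,y).
\]
Apply \eqref{wr} at a fixed point $x_0$ and split the integral at $x\ge x_0$. The function $e^\xi|B(\xi)|$ is integrable on $(x_0,\infty)$, and $\Pi_t\ge1$ is nonincreasing. We obtain
\begin{equation}\label{upper}
|F_t(iy)|\le y^C\Big(\frac1{\Pi_t(x,y)}+\int_x^\infty e^\xi|B(\xi,t)|\,d\xi\Big),\qquad t=0,T,
\end{equation}
with $C$ independent of $x\ge x_0$ and of $y$.

In case (b), $B(\cdot,t)$ vanishes on $[a_t,\infty)$. If $\alpha^v(x,t)\ne0$ at some $x\ge a_t$, then \eqref{upper} and \eqref{growth} show that $F_t(iy)=O(y^{-N})$ for every $N$. By \eqref{lower} this cannot happen at both times. So $v+v'=0$ on $[a_t,\infty)$ at one of them, which proves (b).

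In case (a), \eqref{evol} and \eqref{poly} give $\Pi_0(x,y)\le y^C\Pi_T(\eta^v,y)\le y^C\Pi_T(x-1,y)$ for large $x$. We use \eqref{upper} at the point $x-1$, together with \eqref{B} and \eqref{lower}. This yields $N_1\geq1$ and $c>0$ such that
\[
y^{-N_1}\le\Pi_0(x,y)^{-1}+e^{-c\Lambda(x)}\qquad\text{for all large $x$ and $y$.}
\]
Let $x$ be large with $a=|\alpha^v(x,0)|\ne0$. Then $y=a^{-2\kappa}$ is large too, and \eqref{growth} with $N>4N_1$ gives $\Pi_0(x,y)\ge c_N^{1/2}y^{N/4}\ge2y^{N_1}$. Hence $a^{2\kappa N_1}\le2e^{-c\Lambda(x)}$, which is \eqref{tail}.
\end{proof}

We turn to the construction of the second solution.

\begin{proof}[Proof of Theorem \ref{T3}]
Since $v_0(x)=e^{-x}v_0(0)+\int_0^xe^{y-x}\alpha^v(y,0)\,dy$, we have $v_0\in L^1(0,\infty)$. We normalize $X$ by $X(+\infty)=0$ and fix $0<r<\operatorname{dist}(0,\Sigma^v)$. Let $h$ be small in a finite-dimensional space of real test functions, to be chosen. By well-posedness, the solution $u$ with datum $v_0+h$ exists on $[0,T]$.

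At $t=0$, let $\tilde\phi$ be the solution of the system for $u$ which equals $\phi^v$ to the left of $\supp h$. To the right of $\supp h$ we have $\psi^u=\psi^v$, and $\det(\psi^u,\tilde\phi)$ is close to $1$ for $|z|\le r$. Hence this disc does not meet $\Sigma^u$, and $\phi^u=\tilde\phi/\det(\psi^u,\tilde\phi)$ depends smoothly on $h$. To the right of $\supp h$,
\begin{equation}\label{F}
\Theta^u=\Theta^vS(F),\qquad F(z)=\det(\phi^u,\phi^v)=\int_\rr(h-h'')f_-^uf_-^v\,dx ,
\end{equation}
where the last equality follows from \eqref{scalar}.

\smallskip
\emph{Step 1: the choice of $h$.} We shall find arbitrarily small $h\ne0$ for which the real numbers
\begin{equation}\label{cij}
c_{ij}(h)=\frac1{2\pi\sqrt{-1}}\oint_{|z|=r}e^{t_i/2z}F(z)\frac{dz}{z^{j+1}},\qquad1\le i\le n,\quad-N\le j\le2,
\end{equation}
all vanish. It suffices to show that their differentials at $h=0$ are linearly independent on $C_0^\infty(\rr)$. Indeed, they then remain independent on some subspace of dimension $n(N+3)+1$, and the implicit function theorem gives a curve of common zeros through the origin.

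Suppose they are dependent. Then there is a nontrivial linear combination $H(z)$ of the functions $e^{t_i/2z}z^{-j-1}$ with the following property. Writing $f=f_-^v(\cdot,0,z)$, $m=m^v(\cdot,0)$ and $\mathcal L(p)=\oint_{|z|=r}H(z)p(z)\,dz$, the function $J_0=\mathcal L(f^2)$ satisfies $J_0''=J_0$. Letting $z\downarrow0$ we see that $H$ has an essential singularity at $0$.

In the computation below, $f$ and $f'$ belong to $H^{s_0-1}_{loc}$ by \eqref{sys}. Since $s_0>3/2$, this space is an algebra which acts continuously by multiplication on $H^{s_0-2}_{loc}\ni m$. So all the products are defined, and the usual rules hold by density. Put $J=\mathcal L(zf^2)$ and $\mu=\mathcal L(f'^2-\frac14f^2)$. By \eqref{scalar},
\[
(f^2)''-f^2=2\big(f'^2-\tfrac14f^2\big)-2zmf^2,\qquad\big(f'^2-\tfrac14f^2\big)'=-zm(f^2)' .
\]
Therefore $\mu=mJ$ and $\mu'=-mJ'$, whence $(\mu J)'=0$. Letting $x\downarrow-\infty$ we find $\mu J=0$. On the open set where $\mu\ne0$ we would have $J=0$, and so $\mu=mJ=0$. Thus $\mu\equiv0$, which means that $mJ=mJ'=0$.

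For $\lambda\in\Sigma^v$ let $f_\lambda=f_+^v(\cdot,0,\lambda)$ and $w=f_\lambda f'-f_\lambda'f$. Then
\[
(w^2)'=(\lambda-z)\,m\,\big(f_\lambda^2(f^2)'-(f_\lambda^2)'f^2\big),
\]
so $\mathcal L(zw^2/(\lambda-z))$ does not depend on $x$. We have $w\to0$ at $-\infty$, and $w\to z$ at $+\infty$ by \eqref{jost} and \eqref{sys}. Hence
\[
\oint_{|z|=r}\frac{z^3H(z)}{\lambda-z}\,dz=0,\qquad\lambda\in\Sigma^v .
\]
This says that the principal part of $z^3H(z)$ at the origin vanishes on $\Sigma^v$. The principal part is entire in $1/z$, and $\Sigma^v$ is unbounded by Lemma \ref{L1}(b). So it is identically zero, which contradicts the essential singularity of $H$.

\smallskip
\emph{Step 2: the estimate.} Take $h$ as in Step 1 and $t=t_i$. By \eqref{cij},
\[
e^{t/2z}F=F^++F^-,
\]
where $F^+$ is holomorphic in $|z|\le r$ and $O(z^3)$ at $0$, while $F^-$ is entire in $1/z$ and $O(z^{-N})$ at $\infty$. Let $x$ be large and $K=\cT^u(\cT^v)^{-1}(x,t,z)$. Unless other arguments are shown, objects belonging to $u$ are evaluated at $(\eta^u(x,t),t)$, and those belonging to $v$ at $(\eta^v(x,t),t)$. By \eqref{evol} and \eqref{F}, $K=\Theta^uS(-F^+-F^-)(\Theta^v)^{-1}$. Therefore
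\begin{equation}\label{split}
\Theta^uS(-F^+)(\Theta^v)^{-1}=K+F^-K\begin{pmatrix}f_+^v\\b_+^v\end{pmatrix}\begin{pmatrix}-b_+^v&f_+^v\end{pmatrix}.
\end{equation}

Let $\tau(x)<\tau_1\le1$ and $|z|=1/\tau_1$. For $y\ge x$ put $\tilde f(y)=e^{y/2}f_+^v(y,0)$, $\tilde b(y)=e^{y/2}b_+^v(y,0)/\tau_1$ and $\alpha=\alpha^v(y,0)$. Then $(\tilde f,\tilde b)\to(1,0)$ at $+\infty$, and
\[
\tilde f'=z\alpha\tilde f+z\tau_1\tilde b,\qquad\tilde b'=\tilde b-z\alpha\big(\alpha\tilde f/\tau_1+\tilde b\big).
\]
With $I(y)=|z|\int_y^\infty|\alpha|(|\tilde f|+|\tilde b|)$, the second equation gives $|\tilde b(y)|+\int_y^\infty|\tilde b|\le I(y)$. The first one then gives $|\tilde f|+|\tilde b|\le1+2I$. By Gronwall's inequality $|\psi^v(x,0,z)|\le Ce^{-x/2}$, and by \eqref{evol} the same bound holds at $(\eta^v(x,t),t)$.

The last term of \eqref{split} is holomorphic in $\cc\setminus\{0\}$ and is $O(e^{-x}\tau_1^N)$ on $|z|=1/\tau_1$. The term $K$ has no positive powers of $z$, and the left side is $\Theta^u(\Theta^v)^{-1}+O(z^3)$. Using Cauchy's estimates and letting $\tau_1\downarrow\tau(x)$, we conclude that the coefficients of $z$ and $z^2$ in $R=\Theta^u(\Theta^v)^{-1}$ are $O(\varepsilon)$, where $\varepsilon=e^{-x}\tau(x)^N$.

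These coefficients are easily computed. From \eqref{sys}, \eqref{jost}, \eqref{green} and $\det\Theta=1$ we have, for a suitable primitive $A$ of $\alpha$,
\begin{align*}
f_+&=e^{-x/2}\big(1+zA+O(z^2)\big),&f_-&=ze^{x/2}\big(1+z(2u-A)+O(z^2)\big),\\
b_+&=e^{-x/2}\big(zQ+O(z^2)\big),&b_-&=e^{x/2}\big(1-zA+O(z^2)\big)
\end{align*}
at any point $x$. With $\ell=\eta^u-\eta^v$ and $a=A^u-A^v$ it follows that
\begin{align*}
R_{11}&=e^{-\ell/2}(1+za)+O(z^2),\\
R_{21}&=z\big(e^{-\ell/2}Q^u-e^{\ell/2}Q^v\big)+O(z^2),\\
R_{12}&=2z\sinh(\ell/2)+z^2\big(e^{\ell/2}(2u-a)-e^{-\ell/2}(2v+a)\big)+O(z^3).
\end{align*}
Hence $\ell$, $a$, $Q^u(\eta^u)-Q^v(\eta^v)$ and $u(\eta^u)-v(\eta^v)$ are all $O(\varepsilon)$. The functions $v$ and $Q^v$ are Lipschitz, and $|\eta^u-x|\le1$ for large $x$. So for all large $y$
\[
|u-v|(y,t)+|Q^u-Q^v|(y,t)\le Ce^{-y}\tau(y-1)^N .
\]
Since $\int_y^\infty u'^2=Q(y)+u^2(y)+\int_y^\infty(Q-u^2)$ and $\tau$ is nonincreasing, \eqref{constr} follows.
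\end{proof}

We finish with the explicit transformation which gives Theorem \ref{T4}.

\begin{proof}[Proof of Theorem \ref{T4}]
Here all objects refer to $v$. The form of $\cA$ at $t=0$ is negative definite on an infinite-dimensional space, so there is a negative $\lambda\in\Sigma$ with $2\lambda\le-N$. For a small $\epsilon>0$ define $\Psi=(f,b)$ by $\Psi(\eta(x,t),t)=\epsilon\,\cT(x,t,\lambda)\psi(x,0,\lambda)$. It solves $\Psi'=U\Psi$ and $D_t\Psi=V\Psi$. Together with all its derivatives it is $O(e^{-x/2+\lambda X})$ at $+\infty$ and $O(e^{x/4})$ at $-\infty$, uniformly in $t$. Set
\[
r_\pm=f'\pm\tfrac12f,\qquad\theta_\pm=1+\int_x^\infty r_\pm^2,\qquad\xi=x+\log(\theta_-/\theta_+).
\]
Then $\theta_--\theta_+=f^2$, so $\theta_0=\theta_\pm+fr_\pm$ does not depend on the sign. Using $r_\pm'=\pm\frac12r_\pm-\lambda mf$ one finds
\begin{equation}\label{theta}
\theta_0'=-\lambda mf^2,\qquad\xi'=\frac{\theta_0^2}{\theta_+\theta_-},\qquad
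\frac{e^{\pm\xi}m}{\xi'}=e^{\pm x}m+\Big(\frac{e^{\pm x}r_\mp^2}{\lambda\theta_0}\Big)' .
\end{equation}
Here $\theta_0\ge1/2$ for small $\epsilon$, so $\xi(\cdot,t)$ is a diffeomorphism of the line.

From $D_t\Psi=V\Psi$ and \eqref{alphaQ} we get
\[
D_tf=\frac{v'f}2-\frac{f'}{2\lambda},\qquad D_tg=\frac{\alpha f-b}{4\lambda}-\frac{v'g}2 .
\]
Since $r_+=\lambda g$, the second identity shows that $(D_t\theta_+)'=-\lambda^2(D_t+v')g^2=\frac12(fb)'$. Hence $D_t\theta_+=\frac12fb$, and with the first identity this gives
\begin{equation}\label{Dtheta}
2D_t\theta_\pm=\pm\lambda^{-1}fr_\pm-(v\pm v')f^2 .
\end{equation}

Define $\tilde m$ by $\tilde m(\xi,t)\,\xi'^2=m(x,t)$, and let $u=\frac12e^{-|x|}\ast\tilde m$. Then $u\in C^1([0,T]:H^s(\rr))$ for all $s$. By the last identity in \eqref{theta},
\[
2u(\xi,t)=\frac{\theta_+}{\theta_-}\Big(v-v'+\frac{r_-^2}{\lambda\theta_0}\Big)+\frac{\theta_-}{\theta_+}\Big(v+v'-\frac{r_+^2}{\lambda\theta_0}\Big).
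\]
Since $\theta_--\theta_+=f^2$ and $r_-\theta_+-r_+\theta_-=-f\theta_0$, a comparison with \eqref{Dtheta} shows that
\begin{equation}\label{uxi}
u(\xi,t)=D_t\xi=v+D_t\log(1+f^2/\theta_+).
\end{equation}
Thus the curves $\tilde\eta(x,t)=\xi(\eta(x,t),t)$ are the characteristics of $u$. For smooth functions, \eqref{CH} is equivalent to the conservation of $m(\eta,t)(\p_x\eta)^2$. Since $\tilde m(\tilde\eta,t)(\p_x\tilde\eta)^2=m(\eta,t)(\p_x\eta)^2$, it follows that $u$ is a strong solution.

The function $\xi-x=\log(1+f^2/\theta_+)$ and all its derivatives are $O(e^{-x+2\lambda X})$ at $+\infty$. By \eqref{uxi}, so are $u-v$ and $u'-v'$, and hence $d$, because $X'\to0$. Finally, at $t=0$ we have $f'/f\to-1/2$ and $v'\to0$ at $+\infty$. So \eqref{uxi} gives $(u-v)(\xi,0)=(1+o(1))f^2/2\lambda$, and $u\not\equiv v$.
\end{proof}

\end{document}
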